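\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The size of $(s,s+2)$-core partitions with distinct parts\\ and free lattice paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zaleski and Zeilberger found that the size of a random $(2n+1,2n+3)$-core partition with distinct parts is not asymptotically normal, and they asked for its limiting distribution.

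We answer this question by folding the abacus of such a partition into a free lattice path. The size divided by $n^3$ converges to $2\int_0^1Y^2-(\int_0^1|Y|)^2$, where $Y(\tau)=B(\tau)-B(1)/2$ and $B$ is a Brownian motion. We give the density of this law, and we prove that every moment of the size is a polynomial in $n$, as Zaleski and Zeilberger expected. For each $m\geq2$, we also find the limit law for $(s,ms\pm2)$-core partitions with distinct parts.
\end{abstract}

\section{Introduction}

Let $\la=(\la_1,\dots,\la_\ell)$ be a \emph{partition}, that is, a weakly decreasing sequence of positive integers. Its \emph{size} is $|\la|=\la_1+\dots+\la_\ell$, and it has \emph{distinct parts} if $\la_1>\dots>\la_\ell$. The \emph{hook} of a box of its Young diagram consists of that box, the boxes to its right, and the boxes below it. We call $\la$ an \emph{$s$-core} if no hook has exactly $s$ boxes, and an \emph{$(s,t)$-core} if it is both an $s$-core and a $t$-core. A random element of a finite set is always chosen uniformly.

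For coprime $s$ and $t$, Anderson \cite{Anderson} showed that there are $\frac1{s+t}\binom{s+t}{s}$ such partitions, and Johnson \cite{Johnson} determined their average size. The limit law of the size was conjectured by Ekhad and Zeilberger \cite{EZ} and established by Even-Zohar.

\begin{thm}\cite{EvenZohar}
Let $\la$ be a random $(s,t)$-core, where $s$ and $t$ are coprime and both tend to infinity. Then $2|\la|/(st(s+t))$ converges in distribution to Watson's $U^2$ distribution.
\end{thm}

Amdeberhan \cite{Amdeberhan} began the study of the set $\DC_{(s,t)}$ of $(s,t)$-cores with distinct parts. Straub \cite{Straub} and Xiong \cite{Xiong} proved that $|\DC_{(s,s+1)}|$ is a Fibonacci number. For this family the limit is Gaussian.

\begin{thm}\cite{KST}
The size of a random element of $\DC_{(s,s+1)}$ is asymptotically normal as $s\to\infty$.
\end{thm}

Li, Sha, and Xiong \cite{LSX} proved asymptotic normality for $\DC_{(s,ms+1)}$ with fixed $m\geq3$. The next case is $t=s+2$ with $s$ odd, where the enumeration is due to Yan, Qin, Jin, and Zhou.

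\begin{thm}\cite{YQJZ}\label{thm:count}
For $n\geq0$, we have $|\DC_{(2n+1,2n+3)}|=4^n$.
\end{thm}

Baek, Nam, and Yu \cite{BNY} later proved Theorem~\ref{thm:count} by a bijection with lattice paths. For recent work on the largest cores with distinct parts, see \cite{Aydemir}.

Zaleski and Zeilberger \cite{ZZ} computed the size generating function of $\DC_{(2n+1,2n+3)}$ for $n\leq21$ and fitted polynomials in $n$ to the first seven moments. For the mean and the variance they obtained
\begin{equation}\label{eq:ZZ}
\frac{10n^3+27n^2+19n}{32}\qquad\text{and}\qquad\frac{467}{7680}\,n^6+O(n^5),
\end{equation}
and their higher moments are not those of a normal law. They left two questions open. The first is to identify the limiting distribution, for which they offered a donation to the OEIS Foundation. The second is to prove that the moments are polynomials, an assumption on which their formulae rest.

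We settle both questions with an idea that Cho and Huh \cite{ChoHuh} used for self-conjugate $(s,s+d,\dots,s+pd)$-cores, building on \cite{CHS}. When the runners of an abacus are listed in steps of $d$, the core conditions become bounds on the increments of the function that records the last bead on each runner. Moreover, two runners that cannot both carry beads may be recorded together, one upwards and one downwards, and the result is a \emph{free} path. In \cite{ChoHuh} the two runners exclude each other because the partition is self-conjugate. Here adjacent runners exclude each other because the parts are distinct. Our main result is the following.

\begin{thm}\label{thm:main}
Let $B$ be a standard Brownian motion, let $Y(\tau)=B(\tau)-B(1)/2$, and put
\[
X=2\int_0^1Y(\tau)^2\,d\tau-\left(\int_0^1|Y(\tau)|\,d\tau\right)^2.
\]
If $\la$ is a random element of $\DC_{(2n+1,2n+3)}$, then $|\la|/n^3$ converges to $X$ as $n\to\infty$, in distribution and with all moments.
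\end{thm}

In Section~\ref{sec:2}, we describe the abacus of an $(s,ms\pm2)$-core with distinct parts. In Section~\ref{sec:3.1}, we fold it into a free path, express the size exactly in terms of this path, and prove Theorem~\ref{thm:main}. Section~\ref{sec:3.2} gives the Laplace transform and the density of $X$. In Section~\ref{sec:3.3}, we prove that the $r$th moment of the size is a polynomial in $n$ of degree $3r$, for every $r$. In Section~\ref{sec:3.4}, we treat $\DC_{(s,ms\pm2)}$ for all $m\geq2$, where a Brownian excursion takes the place of $|Y|$.

\section{The abacus sequence of a core with distinct parts}\label{sec:2}

The \emph{beta-set} of $\la=(\la_1,\dots,\la_\ell)$ is $\beta(\la)=\{\la_i+\ell-i:1\leq i\leq\ell\}$. Every finite set of positive integers is the beta-set of exactly one partition. The parts of $\la$ are distinct if and only if $\beta(\la)$ contains no two consecutive integers, and
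\begin{equation}\label{eq:beta}
|\la|=\sum_{b\in\beta(\la)}b-\binom{|\beta(\la)|}{2}.
\end{equation}
We use the following standard criterion.

\begin{prop}\cite[Section 2.7]{JK}\label{prop:JK}
A partition $\la$ is an $s$-core if and only if $b-s\in\beta(\la)$ for every $b\in\beta(\la)$ with $b\geq s$.
\end{prop}

From now on, $s$ is odd and $t=ms+2\delta$, where either $\delta=1$ and $m\geq1$, or $\delta=-1$ and $m\geq2$.

\begin{defn}
The \emph{abacus function} of an $s$-core $\la$ is the function $f$ on $\{0,1,\dots,s-1\}$ for which $f(i)$ is the number of elements of $\beta(\la)$ congruent to $i$ modulo $s$. We regard these elements as the \emph{beads} on \emph{runner} $i$.
\end{defn}

By Proposition~\ref{prop:JK}, runner $i$ carries the beads $i+ks$ with $0\leq k<f(i)$, and the $s$-cores correspond bijectively to the nonnegative integer functions $f$ with $f(0)=0$. Equation \eqref{eq:beta} gives
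\begin{equation}\label{eq:rough}
|\la|=\frac s2\sum_if(i)^2-\frac12\Big(\sum_if(i)\Big)^2+\sum_i\Big(i-\frac{s-1}2\Big)f(i).
\end{equation}
Two consecutive beads lie on adjacent runners, and then the lowest beads on those runners are consecutive too. Hence $\la$ has distinct parts if and only if no two consecutive values of $f$ are positive.

\begin{defn}
Let $\la$ be an $s$-core with distinct parts. Consider the word $f(0),f(1),\dots,f(s-1)$ if $\delta=1$, and the word $f(0),f(s-1),\dots,f(1)$ if $\delta=-1$. It splits uniquely into blocks of the forms $(0)$ and $(0,v)$ with $v>0$. The \emph{abacus sequence} $(v_1,\dots,v_N)$ of $\la$ lists the last entries of these blocks.
\end{defn}

\begin{prop}\label{prop:seq}
Taking abacus sequences is a bijection from $\DC_{(s,t)}$ to the set of sequences $(v_1,\dots,v_N)$ of nonnegative integers satisfying the following.
\begin{enumerate}
\item[(a)] $2\,\#\{j:v_j>0\}+\#\{j:v_j=0\}=s$.
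\item[(b)] $v_{j+1}\leq v_j+m$ for $1\leq j<N$, and $v_1\leq v_N+m+\delta$.
\item[(c)] If $\delta=-1$, $v_1=0$, and $N\geq2$, then $v_2\leq m-1$.
\end{enumerate}
\end{prop}

\begin{proof}
The sequences satisfying (a) encode the $s$-cores with distinct parts, so we only need to translate the condition of being a $t$-core. The case $s=1$ is trivial. Let $s\geq3$, and write the word above as $g(0),\dots,g(s-1)$.

Suppose that $\delta=1$. Subtracting $t$ from the bead $i+ks$ gives $(i-2)+(k-m)s$ if $i\geq2$, and $(s-1)+(k-m-1)s$ if $i=1$. By Proposition~\ref{prop:JK}, $\la$ is a $t$-core if and only if
\[
g(i)\leq g(i-2)+m\quad(2\leq i\leq s-1),\qquad g(1)\leq g(s-1)+m+1.
\]
Suppose that $\delta=-1$. Subtracting $t$ from $i+ks$ gives $(i+2)+(k-m)s$ if $i\leq s-3$. It gives $(k-m+1)s$ if $i=s-2$, and $1+(k-m+1)s$ if $i=s-1$. So the conditions are
\[
g(i)\leq g(i-2)+m\quad(3\leq i\leq s-1),\qquad g(2)\leq m-1,\qquad g(1)\leq g(s-1)+m-1.
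\]
In both cases an inequality holds automatically when its left side is $0$. If $g(i)=v_j>0$ ends the $j$th block and $j\geq2$, then $g(i-2)=v_{j-1}$. Also $g(s-1)=v_N$, and $g(2)$ can be positive only when $v_1=0$. Thus the inequalities are equivalent to (b) and (c).
\end{proof}

\begin{example}\label{ex:abacus}
The partition $\la=(10,9,5,4,3,1)$ of $32$ has beta-set $\{15,13,8,6,4,1\}$. For $s=7$, its abacus function is $(0,3,0,0,1,0,2)$. With $\delta=1$, its abacus sequence is $(3,0,1,2)$, so $\la\in\DC_{(7,9)}$.
\end{example}

\section{Free paths with restrictions and the size of a core}\label{sec:3}

Let $t$ be odd. A \emph{free path of length $t$} is any sequence $P=(\ep_1,\dots,\ep_t)$ of steps $U=+1$ and $D=-1$. We draw it with the \emph{heights}
\[
y_x=\tfrac12(\ep_1+\dots+\ep_x-\ep_{x+1}-\dots-\ep_t),\qquad 0\leq x\leq t,
\]
so that $y_x\in\mathbb Z+\frac12$ and $y_t=-y_0$. The \emph{level} of step $x$ is the integer $\rho_x=|y_{x-1}+y_x|/2$. The step is \emph{outward} if $|y_x|>|y_{x-1}|$, \emph{inward} if $|y_x|<|y_{x-1}|$, and a \emph{crossing} otherwise. The crossings are exactly the steps of level $0$. We put
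\[
\kappa=|y_0|,\qquad \Lambda=\sum_{x=1}^t\rho_x,\qquad S=\sum_{x=1}^t\rho_x^2,\qquad T=\sum_{x=1}^t\Big(x-\frac{t+1}2\Big)\rho_x.
\]

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:3.1}

Let $s=2n+1$ and $t=s+2$. Let $\mathcal F(t)$ be the set of free paths of length $t$ that start with $U$, end with $D$, and have $y_0>0$. The last condition says that the $s$ inner steps have negative sum, so $|\mathcal F(t)|=2^{s-1}$.

\begin{prop}\label{prop:bij}
For $P\in\mathcal F(t)$, let $v_0,v_1,\dots,v_N$ be the levels of its outward steps and crossings, in order. Then $(v_1,\dots,v_N)$ is the abacus sequence of a partition $\la_P\in\DC_{(s,t)}$, and $P\mapsto\la_P$ is a bijection.
\end{prop}

\begin{proof}
A step of level $v$ that is not inward ends at distance $v+\frac12$ from the axis. From there, the next step that is not inward can have any level in $\{0,1,\dots,v+1\}$, and this level determines that step and the inward steps before it. Hence $v_{j+1}\leq v_j+1$ for $0\leq j<N$.

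The first step is outward, so $v_0=\kappa+\frac12$. The last step is a $D$ that ends below the axis, so it is not inward and $v_N=\kappa-\frac12$. Therefore $v_1\leq v_N+2$, and Proposition~\ref{prop:seq}~(b) holds with $m=\delta=1$. Since $|y_t|=|y_0|$, there are as many inward steps as outward steps. Thus
\[
t=2+2\,\#\{j\geq1:v_j>0\}+\#\{j\geq1:v_j=0\},
\]
which is Proposition~\ref{prop:seq}~(a).

Conversely, given an abacus sequence, start at height $v_N+\frac12$, take a step $U$, and continue in the unique way that produces the levels $v_1,\dots,v_N$. The path ends at distance $v_N+\frac12$ from the axis, and it has $t$ steps by the same count. It has an odd number of crossings because $s$ is odd. So it ends at height $-v_N-\frac12$ with a step $D$, and it belongs to $\mathcal F(t)$.
\end{proof}

Apart from the first step, the outward steps above the axis record the odd runners, and those below the axis record the even runners. The proposition recovers Theorem~\ref{thm:count}, as the bijection of \cite{BNY} does. What we need from it is the following exact formula.

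\begin{prop}\label{prop:size}
For $P\in\mathcal F(t)$, we have $|\la_P|=\Phi(P)$, where
\begin{equation}\label{eq:Phi}
\Phi=\frac{s+1}{4}\,S-\frac18\Lambda^2+\frac12T-\frac s4\kappa^2+\frac s{16}.
\end{equation}
\end{prop}

\begin{proof}
Let $O$ be the set of outward steps. At each positive level there are as many inward steps as outward steps, so $\sum_{x\in O}\rho_x=\Lambda/2$ and $\sum_{x\in O}\rho_x^2=S/2$. The difference $y_x^2-y_{x-1}^2$ equals $2\rho_x$ for $x\in O$ and $-2\rho_x$ otherwise, and $y_{x-1}^2+y_x^2=2\rho_x^2+\frac12$. Summation by parts gives
\[
\sum_{x\in O}x\rho_x=\frac12\sum_xx\rho_x+\frac14\sum_xx(y_x^2-y_{x-1}^2)
=\frac T2+\frac{t+1}4\Lambda+\frac14\Big(t\kappa^2-S-\frac t4\Big).
\]

Let $x\in O$ with $x>1$. Suppose that steps $2,\dots,x$ include $o$ outward steps and $c$ crossings. Then $\rho_x=f(i_x)$, where $f$ is the abacus function of $\la_P$ and $i_x=2o+c-1$. Among steps $1,\dots,x$, the outward steps outnumber the inward steps by $\rho_x+\frac12-\kappa$. Hence $2(o+1)+c=x+\rho_x+\frac12-\kappa$, that is,
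\[
i_x=x+\rho_x-\kappa-\tfrac52.
\]
The beads on runner $i_x$ have sum $i_x\rho_x+s\binom{\rho_x}2$. We add this expression over all $x\in O$ and subtract the term $x=1$, for which $\rho_1=\kappa+\frac12$ and the formula gives $i_1=-1$. The result is
\begin{align*}
\sum_{b\in\beta(\la_P)}b&=\sum_{x\in O}\Big(x\rho_x+\frac t2\rho_x^2-\Big(\kappa+\frac{t+3}2\Big)\rho_x\Big)+\kappa+\frac12-\frac s2\Big(\kappa^2-\frac14\Big)\\
&=\frac T2+\frac{s+1}4S-\frac{\kappa+1}2\Lambda+\frac{2-s}4\kappa^2+\kappa+\frac{s+6}{16}.
\end{align*}
Since $|\beta(\la_P)|=\Lambda/2-\kappa-\frac12$, we have
\[
\binom{|\beta(\la_P)|}2=\frac{\Lambda^2}8-\frac{\kappa+1}2\Lambda+\frac{\kappa^2}2+\kappa+\frac38.
\]
Now \eqref{eq:Phi} follows from \eqref{eq:beta}.
\end{proof}

\begin{example}
The partition in Example~\ref{ex:abacus} corresponds to $P=UDUDDDDDD$, with levels $(3,3,3,3,2,1,0,1,2)$. Here $\kappa=5/2$, $\Lambda=18$, $S=46$, and $T=-18$, so that $\Phi(P)=32$.
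\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be a random element of $\mathcal F(t)$, and let $W_j=\ep_2+\dots+\ep_{j+1}$ for $0\leq j\leq s$. Then $W$ is a simple random walk conditioned on $W_s<0$, and $y_{j+1}=W_j-W_s/2+1$. Put $M=\max_j|W_j|$, so that $1\leq M\leq s$. We have
\[
S=\sum_{j=1}^s\Big(W_j-\frac{W_s}2\Big)^2+O(sM),\qquad \Lambda=\sum_{j=1}^s\Big|W_j-\frac{W_s}2\Big|+O(s),
\]
and both $T$ and $s\kappa^2$ are $O(s^2M)$, with absolute implied constants. By Proposition~\ref{prop:size},
\[
|\la_P|=\Psi+O(s^2M),\qquad\text{where}\quad
\Psi=\frac s4\sum_{j=1}^s\Big(W_j-\frac{W_s}2\Big)^2-\frac18\Big(\sum_{j=1}^s\Big|W_j-\frac{W_s}2\Big|\Big)^2.
\]
Both $\Psi$ and $M$ are unchanged when $W$ is replaced by $-W$, and $W_s\neq0$. So their joint law is the same as for the unconditioned walk. By Donsker's theorem, $\Psi/s^3$ converges in distribution to $X/8$. By Doob's maximal inequality, each moment of $M/\sqrt s$ is bounded in $s$. It follows that $|\la_P|/s^3$ converges in distribution to $X/8$. Since $|\la_P|/s^3=O(M^2/s)$, all moments converge as well. Finally, $s^3/n^3\to8$.
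\end{proof}

\begin{rem}
We can check the mean directly. The process $Y$ is Gaussian with variance $1/4$, and the correlation of $Y(\tau)$ and $Y(\tau')$ is $c=1-2|\tau-\tau'|$. Hence $\E|Y(\tau)Y(\tau')|=(\sqrt{1-c^2}+c\arcsin c)/(2\pi)$, whose integral over $[0,1]^2$ is $3/16$. Therefore $\E X=1/2-3/16=5/16$, in agreement with \eqref{eq:ZZ}.
\end{rem}

\subsection{The density of the limiting distribution}\label{sec:3.2}

Let $D_\nu$ be the parabolic cylinder function, the standard solution of $w''(y)=(y^2/4-\nu-\frac12)w(y)$ that decays as $y\to+\infty$. For real $a$, let $\nu_0(a)<\nu_1(a)<\cdots$ be the real zeros of $\nu\mapsto D_\nu(a)D_\nu'(a)$, and put
\[
b_j(a)=2\nu_j(a)+1+a^2/2.
\]
We compute the law of $X$ with the Feynman--Kac formula, as is classical for Brownian areas (see \cite{Janson}).

\begin{thm}\label{thm:density}
For $\operatorname{Re}\theta>0$,
\begin{equation}\label{eq:laplace}
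\E e^{-\theta X}=\frac{2\theta^{1/4}}{\sqrt\pi}\sum_{j\geq0}(-1)^j\int_{-\infty}^\infty e^{-b_j(a)\sqrt\theta}\,da.
\end{equation}
The random variable $X$ is positive and has a continuous density, which for $x>0$ equals
\[
\frac{2^{1/4}}{\pi x^{5/4}}\sum_{j\geq0}(-1)^j\int_{-\infty}^\infty e^{-b_j(a)^2/(8x)}\,D_{3/2}\Big(\frac{b_j(a)}{\sqrt{2x}}\Big)\,da.
\]
\end{thm}

\begin{proof}
By the Cauchy--Schwarz inequality, $X\geq\int_0^1Y^2>0$. Let $p(x,y)=(2\pi)^{-1/2}e^{-(x-y)^2/2}$. The variable $Y(0)$ has density $2p(x,-x)$, and given $Y(0)=x$, the process $Y$ is a Brownian bridge from $x$ to $-x$.

Let $V$ be an even continuous function that grows quadratically to $+\infty$. The operator $-\frac12\frac{d^2}{dx^2}+V$ has simple eigenvalues $E_0<E_1<\cdots$, and its $j$th normalized eigenfunction $\varphi_j$ has parity $(-1)^j$. The Feynman--Kac formula \cite{Simon} says that $\sum_je^{-E_j}\varphi_j(x)\varphi_j(y)$ equals $p(x,y)$ times the expectation of $e^{-\int V}$ along the bridge from $x$ to $y$. Setting $y=-x$ and integrating over $x$, we get
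\begin{equation}\label{eq:FK}
\E\exp\Big(-\int_0^1V(Y(\tau))\,d\tau\Big)=2\sum_{j\geq0}(-1)^je^{-E_j}.
\end{equation}

Let $\theta>0$. For real $A$,
\[
e^{\theta A^2}=\frac{\theta^{1/4}}{\sqrt\pi}\int_{-\infty}^\infty\exp\big(-\sqrt\theta\,a^2-2\theta^{3/4}aA\big)\,da.
\]
We take $A=\int_0^1|Y|$ and apply \eqref{eq:FK} with $V(x)=2\theta x^2+2\theta^{3/4}a|x|$. On $x>0$, the substitution $y=2\theta^{1/4}x+a$ turns the operator into $2\sqrt\theta\,\big(-\frac{d^2}{dy^2}+\frac{y^2-a^2}4\big)$. So an eigenfunction is a multiple of $D_\nu(y)$ on $x>0$, where $D_\nu'(a)=0$ in the even case and $D_\nu(a)=0$ in the odd case. Hence $E_j=\sqrt\theta\,(b_j(a)-a^2)$. This gives \eqref{eq:laplace} for $\theta>0$, provided that the sum and the integral may be interchanged.

The same computation shows that $b_j(a)/2$ is the $j$th eigenvalue of $-\frac{d^2}{dx^2}+\frac14\big((|x|+a)^2+a^2\big)$. This potential is at least $x^2/8$ and at least $a^2/4$. By the min-max principle,
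\[
b_j(a)\geq\max\big\{(2j+1)/\sqrt2,\ a^2/2\big\}.
\]
Therefore the right side of \eqref{eq:laplace} converges absolutely and is holomorphic for $\operatorname{Re}\theta>0$, which proves \eqref{eq:laplace}. On the line $\operatorname{Re}\theta=1$, the sum of the integrals of the absolute values is $O(e^{-c|\theta|^{1/2}})$ for some $c>0$. So $X$ has a continuous density, and we may invert the transform term by term. For $b>0$, the inverse Laplace transform of $\theta^{1/4}e^{-b\sqrt\theta}$ is
\[
2^{-3/4}\pi^{-1/2}x^{-5/4}e^{-b^2/(8x)}D_{3/2}\big(b/\sqrt{2x}\big)
\]
by \cite[Section 5.6]{Erdelyi}, and the formula for the density follows.
\end{proof}

\subsection{Moments of the size of $(s,s+2)$-cores with distinct parts}\label{sec:3.3}

Not every path statistic has a polynomial mean. For example, the mean of $\kappa$ grows like $\sqrt t$. We show that a parity condition is sufficient, by a reciprocity argument in the spirit of \cite{Stanley}.

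For a free path, let $\eta_x=\ep_x\sgn(y_{x-1})$. Thus $\eta_x=1$ for an outward step, $\eta_x=-1$ for an inward step or a crossing, and $\kappa=\rho_1-\eta_1/2$. We call a polynomial in $t,S,\kappa,\eta_1,\Lambda,T$ \emph{balanced} if it is unchanged when $\kappa,\eta_1,\Lambda,T$ are all negated.

\begin{lem}\label{lem:balanced}
The mean of a balanced polynomial over all free paths of length $t$ is given by a polynomial in $t$, valid for every odd $t\geq1$.
\end{lem}

\begin{proof}
Replacing $y_x$ by $|y_x|$ turns a free path into a closed walk on $\{\frac12,\frac32,\dots\}$ with a loop at $\frac12$. We call $(\rho_x,\eta_x)$ the \emph{type} of its $x$th step, so that the loop has type $(0,-1)$. A closed walk of odd length uses the loop an odd number of times. Hence this map is two-to-one onto the closed walks of length $t$, and there are $2^{t-1}$ of them.

Expand the sums $S,\Lambda,T$, and group the terms according to the order of the indices that occur, always including the index $1$. This writes the total of a balanced polynomial over all closed walks as a linear combination of sums of the form
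\[
c_t=\sum_{\text{closed walks}}\ \sum_{1=x_1<\dots<x_k\leq t}\ \prod_{i=1}^kd_i^{\,e_i}\,g_i(\rho_{x_i},\eta_{x_i}).
\]
Here $d_i=x_{i+1}-x_i$ with $x_{k+1}=t+1$, the $e_i$ are nonnegative integers, and the $g_i$ are monomials whose degrees have an even sum. We have used that $t$ and the $x_i$ are affine functions of the $d_i$. It suffices to show that $c_t/2^t$ is a polynomial in odd $t$. Let $F(z_1,\dots,z_k)$ be the power series obtained by replacing $d_i^{\,e_i}$ with $z_i^{d_i}$ and summing over all odd $t$.

\smallskip
\noindent\emph{Step 1: a trace formula.}
Let $Z=\operatorname{diag}(z_1,\dots,z_k)$ and $G(\rho,\eta)=\sum_ig_i(\rho,\eta)E_{i-1,i}$, where the $E_{i,l}$ are the $k\times k$ matrix units and indices are read modulo $k$. Give a step of type $(\rho,\eta)$ the weight $Z(I+\xi G(\rho,\eta))$, where $\xi$ is an indeterminate, and give a walk the ordered product of the weights of its steps. For $j\geq0$, let $R_j$ be the total weight of the walks that start at $j+\frac12$ and stop at their first step of type $(j,-1)$. Considering the first step gives
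\begin{equation}\label{eq:R}
R_j=Z\big(I+\xi G(j,-1)\big)+Z\big(I+\xi G(j+1,1)\big)R_{j+1}R_j.
\end{equation}
This system determines the power series $R_j$ uniquely, by induction on the degree in $z_1,\dots,z_k$.

Consider the sum of $\frac1t\tr(\text{weight})$ over all closed walks of all odd lengths $t$. A term of degree $k$ in $\xi$ uses each $g_i$ exactly once. Rotating the walk so that $g_1$ occurs at the first step cancels the factor $1/t$, so the coefficient of $\xi^k$ is $F$. On the other hand, rotating a walk with $c$ loops so that it ends with one of them shows that the whole sum equals $\sum_{c\text{ odd}}\frac1c\tr R_0^c$. Applying $\xi\partial_\xi$, we obtain
\begin{equation}\label{eq:trace}
kF=[\xi^k]\,\tr\big(\xi\partial_\xi R_0\cdot(I-R_0^2)^{-1}\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: $R_j$ is polynomial in $j$.}
Let $u_i$ be the power series with $u_i=z_i(1+u_i^2)$, and put $\mathbf u=\operatorname{diag}(u_1,\dots,u_k)$, so that $Z^{-1}=\mathbf u+\mathbf u^{-1}$. Let $\mathcal O$ be the ring generated over $\mathbb Q$ by all $u_i^{\pm1}$ and all $(1-u_iu_l)^{-1}$, including $i=l$. We claim that \eqref{eq:R}, read as an identity in a variable $j$, has a unique solution
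\[
R(j)=\mathbf u+\sum_{h\geq1}\xi^h\Delta_h(j)
\]
in which the entries of each $\Delta_h$ lie in $\mathcal O[j]$.

Multiply \eqref{eq:R} on the left by $Z^{-1}$. The terms free of $\xi$ agree. The coefficient of $\xi^h$ expresses $\mathbf u^{-1}\Delta_h(j)-\Delta_h(j+1)\mathbf u$ as a polynomial in $\mathbf u$, $G$, and the earlier $\Delta$'s. So for the entry $(i,l)$ we must invert the operator $q(j)\mapsto q(j)-u_iu_l\,q(j+1)$ on $\mathcal O[j]$. This operator is triangular with diagonal entries $1-u_iu_l$, which proves the claim.

No negative powers of the $u_i$ arise in this recursion, so $R(j)$ is a power series in the $z_i$. By the uniqueness in Step 1, $R_j=R(j)$ for all $j\geq0$. In particular, $F\in\mathcal O$ by \eqref{eq:trace}.

\smallskip
\noindent\emph{Step 3: reciprocity.}
Let a bar denote the automorphism of $\mathcal O$ that inverts every $u_i$. Equation \eqref{eq:R} is equivalent to
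\[
\mathbf u+\mathbf u^{-1}=\big(I+\xi G(j,-1)\big)R(j)^{-1}+\big(I+\xi G(j+1,1)\big)R(j+1).
\]
Apply the bar, replace $j$ by $-j-1$, and put $R^*(j)=\overline{R}(-j)^{-1}$. This yields
\[
\mathbf u+\mathbf u^{-1}=\big(I+\xi G(-j,1)\big)R^*(j)^{-1}+\big(I+\xi G(-j-1,-1)\big)R^*(j+1).
\]
Also $R^*(j)$ equals $\mathbf u$ at $\xi=0$. By Step 2, $R^*$ is the solution that belongs to the functions $g_i(-\rho,-\eta)$. These functions give the same series $F$, because the degrees of the $g_i$ have an even sum.

The trace in \eqref{eq:trace} is unchanged when $R_0$ is replaced by $R_0^{-1}$, as one sees from $\partial_\xi R_0^{-1}=-R_0^{-1}(\partial_\xi R_0)R_0^{-1}$ and the cyclic invariance of the trace. Since $\overline R(0)=R^*(0)^{-1}$, we conclude that $\overline F=F$.

\smallskip
\noindent\emph{Step 4: the coefficients.}
The operator
\[
z_i\frac{\partial}{\partial z_i}=\frac{u_i(1+u_i^2)}{1-u_i^2}\frac{\partial}{\partial u_i}
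\]
preserves $\mathcal O$ and commutes with the bar. Apply it $e_i$ times to $F$ for each $i$, and then set every $z_i$ equal to $z=u/(1+u^2)$. We find that $\sum_tc_tz^t$ lies in $\mathbb Q[u^{\pm1},(1-u^2)^{-1}]$ and is invariant under $u\mapsto1/u$. It is therefore a rational function of $z$.

Its poles on the Riemann sphere can only be the images of $u=0,\infty,\pm1$, namely $z=0$ and $z=\pm\frac12$. In particular it is regular at $z=\infty$. It is a power series, so it is regular at $z=0$ as well. By partial fractions, there are polynomials $q_1,q_2$ with $c_t=2^tq_1(t)+(-2)^tq_2(t)$ for every $t\geq1$. Restricting to odd $t$ completes the proof.
\end{proof}

\begin{thm}\label{thm:poly}
For every $r\geq1$, the average of $|\la|^r$ over $\DC_{(2n+1,2n+3)}$ is given, for all $n\geq0$, by a polynomial in $n$ of degree $3r$ with leading coefficient $\E X^r$.
\end{thm}

\begin{proof}
Let $s=2n+1$ and $t=s+2$. Define $\Phi$ by \eqref{eq:Phi} on all free paths of length $t$, and let $\E$ denote the mean over these paths. Put $\sigma=\sgn(y_0)$. The product $(1+\sigma\ep_1)(1-\sigma\ep_t)$ equals $4$ on the paths in $\mathcal F(t)$ and on their negatives, and it vanishes elsewhere. These paths form a quarter of all free paths, and $\Phi(-P)=\Phi(P)$. By Propositions~\ref{prop:bij} and \ref{prop:size}, the required average is $\E[(1+\sigma\ep_1)(1-\sigma\ep_t)\Phi^r]$.

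Reversing the order of the steps fixes $y_0$, $S$, and $\Lambda$, negates $T$, and exchanges $\ep_1$ and $\ep_t$. Let $\widetilde\Phi$ be obtained from $\Phi$ by negating $T$. Using
\[
(1+\sigma\ep_1)(1-\sigma\ep_t)=2+\sigma\ep_1-\sigma\ep_t-2\cdot\mathbf 1_{\ep_1=\ep_t}
\]
and $\sigma\ep_1=\eta_1$, we can write the average as
\begin{equation}\label{eq:three}
\E\big[\Phi^r+\widetilde\Phi^r\big]+\E\big[\eta_1(\Phi^r-\widetilde\Phi^r)\big]-\E\big[\Phi^r\mid\ep_1=\ep_t\big].
\end{equation}
The first two terms are means of balanced polynomials, so they are polynomials in $n$ by Lemma~\ref{lem:balanced}.

For the third term, suppose that $\ep_1=\ep_t$. Then $P'=(\ep_2,\dots,\ep_{t-1})$ is a random free path of length $s$, and its heights are $y_1,\dots,y_{t-1}$. We mark its statistics with primes. The sign $\omega=\ep_1\sgn(y_1)$ is uniform and independent of $P'$, and $\rho_1=\rho_t=\kappa'-\omega/2$. Hence
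\[
\kappa^2=(\kappa'-\omega)^2,\qquad \Lambda=\Lambda'+2\kappa'-\omega,\qquad S=S'+2(\kappa'-\omega/2)^2,\qquad T=T'.
\]
So $\Phi$ is a polynomial in $s,S',T',\kappa',\Lambda',\omega$ that is unchanged when $\kappa',\Lambda',\omega$ are all negated. Average $\Phi^r$ over $\omega=\pm1$. Average it also over the sign of $T'$, which does not change the mean, as we see by reversing $P'$. The result is a balanced polynomial for paths of length $s\geq1$, and Lemma~\ref{lem:balanced} applies again.

Thus \eqref{eq:three} is a polynomial in $n$ for all $n\geq0$. Its degree and leading coefficient follow from Theorem~\ref{thm:main}, since $\E X^r>0$.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:poly}, the $r$th moment and the $r$th central moment are determined by their values at $n=0,1,\dots,3r$. This justifies the interpolation in \cite{ZZ}, where the data for $n\leq21$ were used for $r\leq7$. In particular, \eqref{eq:ZZ} holds, and $X$ has variance $467/7680$.
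\end{rem}

\subsection{$(s,ms\pm2)$-cores with distinct parts}\label{sec:3.4}

For $m\geq2$, a typical abacus sequence consists of one long run of positive entries and boundedly many other entries, and the limit law changes.

\begin{thm}\label{thm:m}
Fix $m\geq2$ and $\delta\in\{1,-1\}$, and let $\la$ be a random element of $\DC_{(s,ms+2\delta)}$. As $s\to\infty$ through odd integers, $|\la|/s^3$ converges in distribution to
\[
\frac{m(m+1)}{16}\left(2\int_0^1\mathbf e(\tau)^2\,d\tau-\Big(\int_0^1\mathbf e(\tau)\,d\tau\Big)^2\right),
\]
where $\mathbf e$ is the normalized Brownian excursion.
\end{thm}

We use two known results. The first is the FKG inequality \cite{FKG}: under the uniform measure on a finite distributive lattice, increasing events are nonnegatively correlated. The second is the following case of an invariance principle of Caravenna and Chaumont.

\begin{prop}\cite{CC}\label{prop:CC}
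Let $(W_i)$ be an aperiodic random walk on $\mathbb Z$ whose steps have mean $0$ and finite variance $\gamma^2>0$. Start it at a fixed integer $x\geq0$, and condition on $W_1,\dots,W_{\ell-1}\geq0$ and $W_\ell=0$. Then $\big(W_{\lfloor\ell\tau\rfloor}/(\gamma\sqrt\ell)\big)_{0\leq\tau\leq1}$ converges in distribution to $\mathbf e$ as $\ell\to\infty$.
\end{prop}

For $c\in\{0,1,2\}$, let $\A_c(\ell)$ be the set of integer sequences $(w_1,\dots,w_\ell)$ with $c\leq w_i\leq w_{i-1}+m$ for all $i$, where $w_0=0$. Put $\gamma^2=m(m+1)$.

\begin{lem}\label{lem:arch}
For each $\ell$, let $\A'(\ell)$ be defined in the same way, but with a lower bound $c_i\in\{0,1,2\}$ that may depend on $i$ and $\ell$. If $w$ is a random element of $\A'(\ell)$, then
\[
\Big(\ell^{-3/2}\sum_iw_i,\ \ell^{-2}\sum_iw_i^2\Big)\longrightarrow\Big(\gamma\int_0^1\mathbf e,\ \gamma^2\int_0^1\mathbf e^2\Big)
\]
in distribution, for every choice of the lower bounds.
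\end{lem}

\begin{proof}
Consider the random walk that takes the step $m-g$ with probability $m^g/(m+1)^{g+1}$, for $g\geq0$. Its steps have mean $0$ and variance $\gamma^2$. All of its paths with given length and endpoints are equally likely. So for a random $w\in\A_c(\ell)$, given $w_1$, the sequence $(w_1-c,\dots,w_\ell-c,0)$ is a conditioned walk as in Proposition~\ref{prop:CC}. Since $w_1\leq m$, the lemma holds for $\A_0(\ell)$ and for $\A_2(\ell)$.

In general, $\A_2(\ell)\subseteq\A'(\ell)\subseteq\A_0(\ell)$. All three sets are distributive lattices under the componentwise order, and each is an increasing subset of the next. The event that $\ell^{-3/2}\sum w_i>x$ and $\ell^{-2}\sum w_i^2>y$ is increasing. By the FKG inequality, its probability in $\A'(\ell)$ lies between its probabilities in $\A_0(\ell)$ and $\A_2(\ell)$. These two have the same limit at every continuity point $(x,y)$, and the lemma follows.
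\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
We write $\asymp$ for equality up to positive factors bounded in terms of $m$. The elements of $\A_0(\ell)$, preceded by $w_0=0$, are the area sequences of Fuss--Catalan paths. Hence
\[
|\A_0(\ell)|=\frac1{m(\ell+1)+1}\binom{(m+1)(\ell+1)}{\ell+1}=[y^{\ell+1}]\,C(y),\qquad\text{where }C=1+yC^{m+1}.
\]
Let $z>0$ be given by $z^2=m^m/(m+1)^{m+1}$. Then $z^2$ is the radius of convergence of $C$, and $C(z^2)=1+1/m$. The map $w\mapsto(2,w_1+2,\dots,w_{\ell-1}+2)$ embeds $\A_0(\ell-1)$ in $\A_2(\ell)$. So Stirling's formula gives, for all the sets in Lemma~\ref{lem:arch},
\begin{equation}\label{eq:order}
|\A'(\ell)|\asymp z^{-2\ell}\ell^{-3/2}\qquad(\ell\geq1).
\end{equation}

An \emph{arch} of \emph{length} $2\ell+1$ is an element of $\A_1(\ell)$ followed by a zero, where $\ell\geq0$. Splitting area sequences at their zeros gives $C=1/(1-y\sum_\ell|\A_1(\ell)|y^\ell)$, so $\sum_\ell|\A_1(\ell)|y^\ell=C^m$. If an arch of length $i$ has weight $z^i$, then the total weight of all arches is $q=zC(z^2)^m$, and
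\[
q^2=\frac{(1+1/m)^m}{m+1}<\frac e3<1.
\]
Let $a_j$ be the number of sequences of arches of total length $j$. Among $c$ arches of total length $j\geq1$, one has length at least $j/c$. By \eqref{eq:order},
\begin{equation}\label{eq:aj}
a_jz^j=O\Big(\sum_{c\geq1}c\,(j/c)^{-3/2}q^{c-1}\Big)=O(j^{-3/2}).
\end{equation}

Now consider the abacus sequence $(v_1,\dots,v_N)$ of $\la$, described in Proposition~\ref{prop:seq}. It contains a zero because $s$ is odd. If $v_1=0$, then $(v_2,\dots,v_N,v_1)$ is a sequence of arches, so there are at most $a_s$ such abacus sequences.

Suppose that $v_1>0$. Read the sequence cyclically and cut it after each zero. The piece containing $v_1$ is $(w_1,\dots,w_\ell,0)$, with $v_1=w_p$ for some $1\leq p\leq\ell$. The remaining pieces form an arbitrary sequence of arches of total length $j=s-2\ell-1$. The conditions on $w$ say exactly that the numbers $w_i-\delta\mathbf 1_{i\geq p}$ form an element of $\A'(\ell)$ with lower bounds $c_i=1-\delta\mathbf 1_{i\geq p}$. By \eqref{eq:order}, summing over $p$, the number of abacus sequences with $v_1>0$ and a given even $j\leq s-3$ is
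\[
\asymp z^{-s}\,(s-j)^{-1/2}\,a_jz^j.
\]
The case $j=0$ shows that $|\DC_{(s,ms+2\delta)}|$ is at least a constant times $z^{-s}s^{-1/2}$. By \eqref{eq:aj}, the event $v_1=0$ has probability $O(1/s)$. Likewise, for $J\geq1$ the event $j\geq J$ has probability
\[
O\Big(s^{1/2}\sum_{J\leq j<s}(s-j)^{-1/2}j^{-3/2}\Big)=O\big(J^{-1/2}+s^{-1/2}\big).
\]
Thus $j$ is bounded in probability. Consequently $\ell/s\to1/2$ in probability, and the entries outside $w$ contribute an amount bounded in probability to $\sum v_i$ and to $\sum v_i^2$.

Given $j$ and $p$, Lemma~\ref{lem:arch} applies to the shifted sequence. The convergence there is uniform in $p$, because it holds for every choice of lower bounds. The shift changes each entry by at most $1$. Hence
\[
\Big((s/2)^{-3/2}\sum_iv_i,\ (s/2)^{-2}\sum_iv_i^2\Big)\longrightarrow\Big(\gamma\int_0^1\mathbf e,\ \gamma^2\int_0^1\mathbf e^2\Big)
\]
in distribution. By \eqref{eq:rough}, $|\la|=\frac s2\sum v_i^2-\frac12(\sum v_i)^2+O(s\sum v_i)$, and the theorem follows.
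\end{proof}

\begin{rem}
For $m=1$, the total weight $q$ of the arches equals $1$, so the bound \eqref{eq:aj} is no longer available. The family of Zaleski and Zeilberger is therefore the only critical one among the families $(s,ms\pm2)$. Its limit in Theorem~\ref{thm:main} is the expression in Theorem~\ref{thm:m} with $m=1$ and with $|Y|$ in place of $\mathbf e$.
\end{rem}

\end{document}
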